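# A short proof of the Dajczer–Rovenski–Tojeiro theorem on hypersurfaces with a totally geodesic foliation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dajczer, Rovenski and Tojeiro proved that a nowhere flat Euclidean hypersurface foliated by complete totally geodesic hypersurfaces is ruled, is a partial tube over a curve, or contains a surface-like strip. We give a short, self-contained proof. The strips are read off from one identity between $2\times2$ matrices, obtained by applying the chain rule to the Gauss map. The partial tube is constructed directly, without any decomposition theorem.

## 1. Introduction

Everything is smooth. A manifold is *nowhere flat* if its curvature tensor is nonzero at every point. Let $f\colon M^n\to\mathbb R^{n+1}$ be an isometric immersion. We recall three notions from [DRT].

The immersion $f$ is *ruled* if $M$ has a foliation of codimension one whose leaves are mapped onto open subsets of affine subspaces.

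A *surface-like strip* is a nonempty open subset of $M$, isometric to a product $L^2\times\mathbb R^{n-2}$, on which $f=g\times\mathrm{id}$ for an isometric immersion $g\colon L^2\to\mathbb R^3$.

Let $\gamma\colon I\to\mathbb R^{n+1}$ be a unit speed curve with $0\in I$. A normal field along $\gamma$ is *parallel* if its derivative is a multiple of $\gamma'$. Let $P_t\colon\gamma'(0)^\perp\to\gamma'(t)^\perp$ be the corresponding parallel transport. Given a hypersurface $f_0\colon N^{n-1}\to\gamma'(0)^\perp\cong\mathbb R^n$ that lies in no affine hyperplane of $\mathbb R^n$, put
$$
F(x,t)=\gamma(t)+P_tf_0(x),\qquad \rho(x,t)=1-\langle\gamma''(t),P_tf_0(x)\rangle. \tag{1}
$$
Then $\partial_tF=\rho\,\gamma'$. If $\rho$ has no zeros, $F$ is an immersion, and its image is the *partial tube over $\gamma$ with fiber $f_0$*.

**Theorem** ([DRT, Theorem 2]). *Let $f\colon M^n\to\mathbb R^{n+1}$, $n\ge3$, be an isometric immersion of a nowhere flat connected Riemannian manifold that carries a totally geodesic foliation of codimension one with complete leaves. If there is no surface-like strip, then either $f$ is ruled or $f(M)$ is a partial tube over a curve.*

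The manifold $M$ is not assumed to be complete, orientable or simply connected.

### Previous work

The proof in [DRT] starts with a pointwise trichotomy for the shape operator. It then builds an adapted moving frame by successive parallel transports. The strips come from a system of scalar Gauss and Codazzi equations in that frame, including two families of Riccati equations. The partial tube comes from two further theorems: the global twisted product decomposition of Ponge and Reckziegel [PR], and Tojeiro's decomposition theorem for immersions of product manifolds [T].

Dajczer and Tojeiro [DT] later gave the local classification, using the Gauss parametrization, and treated other space forms. Kashani, Vanaei and Yaghoobi [KVY] studied the Lorentzian analogue through the Riccati equation of the conullity operator. Both papers use [T] to recognize partial tubes. The second also uses [PR], and refers to the argument of [DRT] for completeness of the nullity leaves.

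### What is new

The contribution of this paper is the proof, which makes two simplifications.

1. The moving frame and the Gauss–Codazzi system are replaced by the single identity (6). Its first column shows that the nullity leaves are complete. Its determinant and its upper right entry show that they are parallel. We use no Codazzi or Riccati equation, and no completeness theorem for nullity foliations.
2. Both decomposition theorems are replaced by a direct construction of the tube from an arbitrary maximal orthogonal trajectory.

We use only the Gauss formula and equation, the rank theorem, the Hopf–Rinow theorem, the Jacobi equation, and basic facts on ordinary differential equations.

Several underlying ideas are classical. Flatness of the level sets of the Gauss map is used in [HN]. Identity (6) expresses that the inverse shape operator is affine along them, as in the Gauss parametrization [DG]. The use of completeness to exclude nonzero real eigenvalues is in the spirit of Ferus [F]. In Section 4, transporting leaves along orthogonal trajectories is in the spirit of [BH], and the observation that two trajectories differ by a parallel normal field is taken from [T]. No result of these papers is assumed.

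## 2. Reduction to two propositions

We identify $T_pM$ with $df(T_pM)\subset\mathbb R^{n+1}$. Vector fields are thus $\mathbb R^{n+1}$-valued functions, and *constant* always means constant in $\mathbb R^{n+1}$.

Let $\eta$ be a local unit normal of $f$ and let $A=-d\eta$ be the shape operator. The Gauss equation is
$$
R(u,v)w=\langle Av,w\rangle Au-\langle Au,w\rangle Av. \tag{2}
$$
Since $M$ is nowhere flat, $\operatorname{rank}A\ge2$ everywhere.

Let $D$ be the tangent distribution of the foliation, and let $Y$ be a local unit section of $D^\perp\subset TM$. Since the leaves are totally geodesic,
$$
\nabla_ZY=0,\quad\text{that is,}\quad dY(Z)=\langle AZ,Y\rangle\,\eta\qquad(Z\in D). \tag{3}
$$
Since they are also complete, $\exp_p$ is defined on all of $D_p$ and maps it onto the leaf through $p$.

Put
$$
S_1=\{p: A(D_p)\subset D_p^\perp\},\qquad S_2=\{p:A(D_p)\subset D_p\},\qquad U=M\setminus(S_1\cup S_2).
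$$
The sets $S_1$ and $S_2$ are closed. They are disjoint, because $A(D_p)=0$ would give $\operatorname{rank}A\le1$. The next two propositions assume all hypotheses of the Theorem except the absence of strips.

**Proposition 1.** *Each connected component of $U$ is a surface-like strip.*

**Proposition 2.** *If $M=S_2$, then $f(M)$ is a partial tube over a curve. More precisely, $f\circ\Psi=F$ for an immersion $F$ as in (1) and a surjective local diffeomorphism $\Psi\colon N\times I\to M$ that maps each $N\times\{t\}$ onto a leaf.*

*Proof of the Theorem.* By Proposition 1, $U$ is empty. As $M$ is connected, $M=S_1$ or $M=S_2$. In the first case the second fundamental form vanishes on $D\times D$, so the leaves are totally geodesic in $\mathbb R^{n+1}$ and $f$ is ruled. In the second case Proposition 2 applies. ∎

## 3. Proof of Proposition 1

**Step 1. The Gauss map on $U$.** At a point of $U$ the $D$-component of $AY$ is nonzero, because $A$ is symmetric and $A(D)\not\subset D$. Let $X$ be a unit vector in the direction of this component. Let $\Delta\subset D$ be the orthogonal complement of $\{X,Y\}$ in $TM$.

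For $T\in\Delta$ we have $\langle AT,Y\rangle=0$. Since $Y$ is parallel along the leaves, (2) gives
$$
0=R(T,X)Y=\langle AX,Y\rangle\,AT .
$$
Hence $\Delta\subset\ker A$, with equality because $\operatorname{rank}A\ge2$. On the span of $X,Y$, the operator $A$ therefore has a matrix
$$
\begin{pmatrix}a&b\\ b&c\end{pmatrix}\qquad\text{with}\qquad a\ne0,\quad b\neq0,\quad ac-b^2\ne0. \tag{4}
$$
Here $a\neq0$ because the point is not in $S_1$.

Fix the sign of $\eta$ on $U$ by requiring $a>0$. The map $\eta\colon U\to\mathbb S^n$ has constant rank two. By the rank theorem, its level sets are closed submanifolds of $U$ with tangent spaces $\Delta$, and the image of $d\eta$ is locally constant along them. So $\Delta=(\mathbb R\eta\oplus\operatorname{im}d\eta)^\perp$ is locally constant along them too. Thus $f$ maps each component of a level set into an affine $(n-2)$-plane, and the level sets are totally geodesic. By (3), $Y$ is locally constant along them, and hence so is $X$. With signs chosen continuously, we obtain:

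$(\ast)$ *If a geodesic segment lies in $U$ and starts tangent to $\Delta$, then $f$ maps it to a straight segment, and $X,Y,\eta$ are constant along it.*

**Step 2. The identity.** Fix $p\in U$ and a section $T$ of $\Delta$ near $p$. Since $AT=0$, the derivative $dT(v)=\nabla_vT$ is tangent to $M$. Since the leaves are totally geodesic, $dT(X)\in D$. So there are numbers $\lambda,\mu,\nu$ such that, at $p$,
$$
dT(X)\equiv\lambda X,\qquad dT(Y)\equiv\mu X+\nu Y\pmod\Delta. \tag{5}
$$

The map $\Phi_s(q)=\exp_q(sT(q))$ is defined for all $s\in\mathbb R$, because $T\in D$. Let $J$ be the largest open interval containing $0$ on which $\Phi_s(p)\in U$. Fix $s\in J$. For $q$ near $p$, the geodesic segment that defines $\Phi_s(q)$ lies in the open set $U$. By $(\ast)$,
$$
f\circ\Phi_s=f+sT,\qquad \eta\circ\Phi_s=\eta\qquad\text{near }p.
$$
Differentiating at $p$ gives
$$
A_{\Phi_s(p)}\bigl(v+s\,dT(v)\bigr)=A_pv\qquad(v\in T_pM).
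$$
Take $v=X$ and $v=Y$, and write $a_s,b_s,c_s$ for the entries of (4) at $\Phi_s(p)$. We get
$$
\boxed{\;\begin{pmatrix}a_s&b_s\\ b_s&c_s\end{pmatrix}
\begin{pmatrix}1+s\lambda&s\mu\\ 0&1+s\nu\end{pmatrix}
=\begin{pmatrix}a_0&b_0\\ b_0&c_0\end{pmatrix}\;}\qquad(s\in J). \tag{6}
$$

**Step 3. Three consequences of (6).**

*The first column gives $J=\mathbb R$.* Suppose $J$ has a finite endpoint $s$. By continuity, at $\Phi_s(p)$ the fixed vectors $X$, $Y$, $\eta$ still lie in $D$, in $D^\perp$ and in the normal line, respectively. Passing to the limit in the first column, we find at that point
$$
\langle AX,X\rangle(1+s\lambda)=a_0\ne0,\qquad \langle AX,Y\rangle(1+s\lambda)=b_0\ne0.
$$
So $\Phi_s(p)$ lies in neither $S_1$ nor $S_2$. This contradicts the maximality of $J$.

*The determinant gives $\lambda=\nu=0$.* The right side of (6) is invertible, so $(1+s\lambda)(1+s\nu)\ne0$ for every real $s$.

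*The upper right entry gives $\mu=0$.* The first column now says that $a_s=a_0$ and $b_s=b_0$. The upper right entry becomes $s\mu a_0+b_0=b_0$, and $a_0\ne0$.

**Step 4. The strip.** We have shown that $dT(X)$ and $dT(Y)$ lie in $\Delta$. By Step 1, $dT(v)\in\Delta$ also for $v\in\Delta$. Since $p$ and $T$ were arbitrary, on each component $U_0$ of $U$ the space $\Delta$ is a constant subspace $E\subset\mathbb R^{n+1}$. By $J=\mathbb R$ and $(\ast)$,
$$
\exp_q(e)\in U_0,\qquad f(\exp_q e)=f(q)+e\qquad(q\in U_0,\ e\in E).
$$

Let $h\colon U_0\to E$ be the $E$-component of $f$. It is a submersion, so $L=h^{-1}(0)$ is a surface, and $f(L)\subset E^\perp\cong\mathbb R^3$. The map $(q,e)\mapsto\exp_qe$ is a diffeomorphism $L\times E\to U_0$, with inverse
$$
q\mapsto\bigl(\exp_q(-h(q)),\,h(q)\bigr).
$$
It transforms $f$ into $f|_L\times\mathrm{id}_E$, so the induced metric is the product metric. Hence $U_0$ is a surface-like strip. ∎

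## 4. Proof of Proposition 2

After passing to a double cover if necessary, we may assume that $Y$ is globally defined. This affects neither $f(M)$ nor the completeness of the leaves. Since $M=S_2$, the vector $AY$ is a multiple of $Y$. By (3), $Y$ is constant on each leaf.

Let $\beta\colon I\to M$ be any maximal integral curve of $Y$, with $0\in I$. Put $\gamma=f\circ\beta$, and let $N_t$ be the leaf through $\beta(t)$. Then
$$
Y=\gamma'(t)\quad\text{and}\quad f-\gamma(t)\perp\gamma'(t)\qquad\text{on }N_t. \tag{7}
$$
Set $N=N_0$ and $f_0=f|_N-\gamma(0)$. The image of $f_0$ lies in no affine hyperplane of $\gamma'(0)^\perp$, since otherwise $N\subset S_1$. Define $F$ and $\rho$ by (1).

**Step 1. The leaves $N_t$ are the fibers of $F$.** Choose $\eta$ continuously along $\beta$. It is a parallel normal field of $\gamma$, because its derivative $-AY$ is a multiple of $\gamma'$. Hence $P_t$ maps $D_{\beta(0)}$ onto $D_{\beta(t)}$. For $v\in D_{\beta(0)}$ put
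$$
q_v(t)=\exp_{\beta(t)}(P_tv).
$$
For each $t$, the map $v\mapsto q_v(t)$ is onto $N_t$.

We claim that $q_v'(t)$ is a multiple of $Y$. It is the value at $s=1$ of the Jacobi field $\partial_t\exp_{\beta(t)}(sP_tv)$ along a geodesic $\sigma$ of $N_t$. The initial value $\beta'(t)$ and the initial covariant derivative $\frac{\nabla}{dt}P_tv$ of this field are multiples of $Y$. Along $\sigma$ the field $Y$ is parallel, and by (2),
$$
R(Y,\sigma')\sigma'=\langle A\sigma',\sigma'\rangle AY
$$
is a multiple of $Y$. So the Jacobi equation with these initial data has a solution of the form $u(s)Y$. The claim follows by uniqueness.

Let $x=q_v(0)$. By (7) and the claim, the field $f\circ q_v-\gamma$ is normal to $\gamma$ and its derivative is a multiple of $\gamma'$. It is therefore parallel, and equals $P_tf_0(x)$. Since $\partial_tF=\rho\gamma'$, we obtain
$$
f(q_v(t))=F(x,t),\qquad q_v'(t)=\rho(x,t)\,Y(q_v(t)). \tag{8}
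$$
The second equation is an ordinary differential equation for $q_v$, with $x$ as both parameter and initial value. So $\Psi(x,t)=q_v(t)$ does not depend on the choice of $v$, and defines a smooth map $N\times I\to M$. It satisfies $f\circ\Psi=F$ and $\Psi(N\times\{t\})=N_t$.

**Step 2. $F$ is an immersion.** Differentiating $Y(q_v(t))=\gamma'(t)$ gives
$$
\rho(x,t)\,dY(Y)=\gamma''(t).
$$
If $\rho(x,t)=0$, then $\gamma''(t)=0$, and (1) gives $\rho(x,t)=1$, a contradiction. So $F$ is an immersion and $\Psi$ is a local diffeomorphism. In particular, its image $V_\beta=\bigcup_{t\in I}N_t$ is open.

**Step 3. $\Psi$ is onto.** Let $\tilde\beta$ be another maximal integral curve of $Y$, and suppose that $V_\beta$ meets $V_{\tilde\beta}$. The two sets then share a leaf, so $\tilde\beta$ passes through some point $q_v(t_0)$. By (8) and Step 2, $q_v$ is a reparametrized integral curve of $Y$, so its image lies in that of $\tilde\beta$. Since $q_v$ meets every $N_t$, we get $V_\beta\subset V_{\tilde\beta}$. By symmetry the two sets are equal.

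Thus the open sets $V_\beta$ cover $M$, and any two of them are equal or disjoint. As $M$ is connected, $V_\beta=M$. Hence $f(M)=F(N\times I)$ is the partial tube over $\gamma$ with fiber $f_0$. ∎
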